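\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\symd}{\mathbin{\triangle}}
\newcommand{\slope}{|\partial\lambda|}
\newcommand{\GMM}{\mathit{GMM}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\begin{center}
{\Large Shape flows of the first Dirichlet eigenvalue become round}
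\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the minimizing movements of the first Dirichlet eigenvalue when the distance between two sets is the measure of their symmetric difference. Bucur, Buttazzo and Stefanelli constructed these movements and asked whether they converge to a ball after rescaling. We prove that they do, in every dimension and from every bounded initial set with finite eigenvalue, with an error of optimal order. A movement starting from a bounded connected open set is exactly a ball after a finite time.
\end{abstract}

\section{Introduction}

A shape optimization problem singles out the best domains for a cost $F$, but does not tell how to reach them from a given set $M_0$. A natural attempt is to improve $M_0$ by small steps, paying for the volume which is changed:
\begin{equation}\label{scheme}
M_{n+1}\in\argmin\Big\{F(M)+\frac1{2\eps}|M\symd M_n|^2\Big\}.
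\end{equation}
This scheme was introduced by Bucur, Buttazzo and Stefanelli \cite{bbs}. They work in a bounded box, with $F$ decreasing for inclusion and $w\gamma$-lower semicontinuous, and show that \eqref{scheme} has limits as $\eps\to0$ and that these limits increase in time \cite[Theorem 4.1]{bbs}. The theorem gives no information on the shape of the evolving sets. For the model case $F=\lb_1$, the first eigenvalue of the Dirichlet Laplacian, they compute the evolution of a ball, and they ask whether the general movement converges to a ball after rescaling.

In this paper we take $F=\lb_1$ and remove the box, as a question on large times requires. Let $\om(t)$ be any movement starting from a measurable set $M_0\subset B(0,R)\subset\R^d$, $d\ge2$, with finite eigenvalue. Theorem \ref{main} contains the following two facts, where $C$ depends only on $d$.

\medskip{\it Convergence to the ball.} For every $t\ge0$ there is a point $x(t)$ such that
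$$B\big(x(t),r_*(t)-CR\big)\subset\om(t)\subset B\big(x(t),r_*(t)+CR\big),$$
where $r_*(t)=(c_dt)^{1/(2d+2)}$ and $c_d$ is explicit. This answers the question of \cite{bbs}, with no regularity, convexity or connectedness assumption.

\medskip{\it Rounding in finite time.} If $M_0$ is open and connected, then $\om(t)$ is exactly a ball for all $t\ge CR^{2d+2}$.

\medskip
An example shows that the error $CR$ cannot be replaced by one that vanishes as $t\to\infty$, and that the second statement fails without connectedness. We also prove the formula for the slope of $\lb_1$ at a smooth domain, which is another question of \cite{bbs}.

The scheme has no comparison principle and its solutions are not unique. We rely instead on reflections, which each step preserves unless it produces a ball, and on two lower bounds for the slope of $\lb_1$. The first bound holds for all sets and makes the Faber--Krahn ratio decrease. The second is a \L ojasiewicz inequality near the ball, whose exponent forces extinction in finite time. Section \ref{stools} collects the tools, Section \ref{sslope} deals with the slope, and Section \ref{sflow} with the flow.

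We finish with some related work. A single step of \eqref{scheme} is a problem with an internal constraint, of the kind studied in \cite{bbv}. Other spectral flows have been constructed for domains with a uniform cone property and for convex bodies \cite{holle}, and for Schr\"odinger potentials \cite{ms}. Ultimate shapes of a different discrete flow, for symmetric convex bodies, are identified in \cite{cf}. The use of Aleksandrov reflection to show that a moving set becomes round goes back to Chow and Gulliver \cite{cg}, and our property $(R_\rho)$ below is modelled on the $\rho$-reflection of Feldman and Kim \cite{fk}. To our knowledge, no earlier result describes the large-time behaviour of \eqref{scheme} when $M_0$ is not a ball.

\section{Preliminary tools}\label{stools}

\subsection{The eigenvalue of a measurable set}

Throughout, $d\ge2$, $B_r=B(0,r)$, $\Sp=\partial B_1$, $\om_d=|B_1|$ and $\lb_B=\lb_1(B_1)$. Balls of nonpositive radius are empty. Sets are measurable and have finite positive measure, and inclusions are meant up to null sets. The {\it volume radius} $r_M$ is defined by $|M|=\om_dr_M^d$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$.

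As in \cite{bbs}, $\tilde H^1_0(M)$ is the space of functions of $H^1(\R^d)$ vanishing a.e.\ outside $M$, and $\Om(M)\subset M$ is the quasi-open set with $H^1_0(\Om(M))=\tilde H^1_0(M)$. We put
$$\lb(M)=\lb_1(\Om(M))=\inf\Big\{\int|\nabla u|^2\,dx\ :\ u\in\tilde H^1_0(M),\ \|u\|_2=1\Big\}.$$
If $\lb(M)<\infty$ there is a nonnegative minimizer $u$, which we call a {\it ground state}. It is well known that $u$ is bounded, that $\Delta u+\lb(M)u$ is a nonnegative Radon measure on $\R^d$, and that this measure vanishes on every open set contained in $M$.

Let $\ell(m)=\lb_B(\om_d/m)^{2/d}$ be the eigenvalue of a ball of measure $m$. The Faber--Krahn inequality states that
$$J(M):=\frac{\lb(M)}{\ell(|M|)}\ge1,$$
with equality only if $M$ is a ball up to a null set (see for instance \cite{bdv}). The {\it local slope} of $\lb$ is
$$\slope(M)=\limsup_{E\supset M,\ |E\sm M|\to0^+}\frac{\lb(M)-\lb(E)}{|E\sm M|}.$$
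Since $\lb$ is decreasing, this is the slope of \cite{ags} for the distance $|E\symd M|$.

\subsection{Minimizing movements}

A {\it discrete flow} with step $\eps$ is a sequence $(M_n)$ of subsets of $\R^d$ satisfying \eqref{scheme} with $F=\lb$. We write $M_\eps(t)=M_{[t/\eps]}$. Comparing $M_{n+1}$ with $M_{n+1}\cup M_n$ shows that $M_n\subset M_{n+1}$.

Let $w_M\in\tilde H^1_0(M)$ be the weak solution of $-\Delta w=1$ in $\Om(M)$; it increases with $M$. For sets $E_k$ contained in a fixed ball, $\Om(E_k)$ is said to $w\gamma$-converge to $\om$ if $w_{E_k}\rightharpoonup w$ in $H^1$ and $\om=\{w>0\}$. Both $\lb_1$ and the Lebesgue measure are lower semicontinuous for this convergence \cite{bb}.

\begin{defi}[Generalized minimizing movements]
A family $(\om(t))_{t\ge0}$ of quasi-open sets belongs to $\GMM(M_0)$ if there are steps $\eps_k\to0$ and discrete flows starting from $M_0$ such that $\Om(M_{\eps_k}(t))$ $w\gamma$-converges to $\om(t)$ for every $t\ge0$.
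\end{defi}

These are the quasi-open limits constructed in the proof of \cite[Theorem 4.1]{bbs}. We shall see that discrete flows stay in a fixed ball on bounded time intervals.

\subsection{Polarization}

Let $H=\{y\cdot e<s\}$, $e\in\Sp$, be a half-space, and let $\sigma_H$ be the reflection across $\partial H$. Half-spaces are given the topology of the pairs $(e,s)$. A function $u\ge0$ {\it favours} $H$ if $u\ge u\circ\sigma_H$ a.e.\ in $H$, and a set favours $H$ if its characteristic function does. A union of sets favouring $H$ favours $H$.

The polarization $u^H$ equals $\max\{u,u\circ\sigma_H\}$ in $H$ and $\min\{u,u\circ\sigma_H\}$ outside $H$. It has the same $L^2$ norm and the same Dirichlet integral as $u$ \cite{bs}. Checking each pair of points $y,\sigma_Hy$, we see that
\begin{equation}\label{hl}
|\{u^H>0\}\sm M|\le|\{u>0\}\sm M|\qquad\text{if $M$ favours $H$.}
\end{equation}

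For $p\ne q$, let $H_{pq}$ be the half-space of points closer to $p$ than to $q$. The signed distance of a point $x$ from $\partial H_{pq}$, positive inside, is
\begin{equation}\label{bis}
\frac{|q-x|^2-|p-x|^2}{2|p-q|},\qquad\text{whose modulus is at least }\ \tfrac12\big||q-x|-|p-x|\big|.
\end{equation}
In pointwise arguments we represent $M$ by its points of density one. Then, if $M$ favours $H_{pq}$ and $q\in M$, also $p\in M$. We shall use the following consequence of a comparison of volumes: if $q\in M$ and $|p-x|<|q-x|-\delta$ always imply $p\in M$, then
\begin{equation}\label{sand}
B(x,r_M-\delta)\subset M\subset B(x,r_M+\delta).
\end{equation}

We say that $M$ has property $(R_\rho)$ if it favours every half-space containing $\overline B_\rho$. Every subset of $B_\rho$ has this property.

\begin{lemm}\label{graph}
If $M$ has property $(R_\rho)$, then $B_{r_M-2\rho}\subset M\subset B_{r_M+2\rho}$. If moreover $r_M\ge4\rho$, then $M=\{s\theta:\theta\in\Sp,\ 0\le s<f(\theta)\}$, where $f$ is $2\rho$-Lipschitz.
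\end{lemm}

\begin{proof}
By \eqref{bis}, $q\in M$ and $|q|^2-|p|^2>2\rho|p-q|$ imply $p\in M$. Hence \eqref{sand} holds with $x=0$ and $\delta=2\rho$. If $r_M\ge4\rho$, the same implication shows that $M$ meets each ray from the origin in an interval, of length $f(\theta)\ge2\rho$. For $f_1=f(\theta_1)>f_2=f(\theta_2)$ it gives
$$f_1^2-f_2^2\le2\rho|f_1\theta_1-f_2\theta_2|\le2\rho(f_1-f_2)+2\rho f_2|\theta_1-\theta_2|.$$
Since $f_1+f_2-2\rho\ge f_2$, the Lipschitz bound follows.
\end{proof}

\begin{lemm}\label{exist}
Let $M$ have property $(R_\rho)$ and $\lb(M)<\infty$. For every $m\ge|M|$, the infimum
$$g_M(m)=\inf\{\lb(E)\ :\ E\supset M,\ |E|\le m\}$$
is attained by a set with property $(R_\rho)$. Moreover, the step \eqref{scheme} from $M$ has a solution.
\end{lemm}

\begin{proof}
For $L$ large, minimize $\int|\nabla u|^2$ among the nonnegative $u\in H^1_0(B_L)$ with $\|u\|_2=1$ and $|\{u>0\}\sm M|\le m-|M|$. The minimizers form a nonempty compact subset of $L^2$; choose one for which $\int|x|^2u^2$ is least. If $H\supset\overline B_\rho$, then $u^H\in H^1_0(B_L)$ is again a minimizer, by \eqref{hl}. It has a strictly smaller second moment unless $u^H=u$. So $u$ favours $H$, and $E=M\cup\{u>0\}$ has property $(R_\rho)$.

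By Lemma \ref{graph}, $E$ lies in a ball depending only on $\rho$ and $m$. Hence the minimum is independent of $L$ for $L$ large, and by a cut-off argument it equals $g_M(m)$. The same bound on the supports and Rellich's theorem show that $g_M$ is lower semicontinuous. Thus $g_M(m)+(m-|M|)^2/(2\eps)$ attains its minimum, which solves \eqref{scheme}.
\end{proof}

\section{The local slope of the first eigenvalue}\label{sslope}

\subsection{General sets}

The first lemma adapts the arguments of Alt and Caffarelli \cite{ac} to our one-sided condition. For Lipschitz estimates of this kind see also \cite{bmpv}.

\begin{lemm}\label{lip}
Let $\lb(M)$ and $\slope(M)$ be finite, and let $u$ be a ground state of $M$. Then $u$ is Lipschitz continuous and
$$\kappa:=\limsup_{u(x)\to0^+}|\nabla u(x)|\qquad\text{satisfies}\qquad\kappa^2\le\slope(M).$$
\end{lemm}

\begin{proof}
Write $\lb=\lb(M)$ and $\mu=\Delta u+\lb u$, and fix $\Lambda>\slope(M)$. In this proof, constants may depend on $u$ and $\Lambda$. Let $\vphi\ge0$ be Lipschitz and supported in a small ball. Using $u+\vphi$ as a test function for $\lb(M\cup\{\vphi>0\})$, we get
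\begin{equation}\label{outer}
2\int\vphi\,d\mu\le\int|\nabla\vphi|^2+\Lambda\|u+\vphi\|_2^2\,|\{\vphi>0\}\cap\{u=0\}|.
\end{equation}
The choice $\vphi=(2s-|x-y|)^+$ gives $\mu(B(y,s))\le Cs^{d-1}$ for all $y$ and small $s$. So the mean of $u$ over $\partial B(y,s)$ is Lipschitz in $s$, uniformly in $y$. It follows that $u$ is continuous and that its mean over $B(y,s)$ differs from $u(y)$ by at most $Cs$. As $u\ge0$, this implies $u\le C\dist(\cdot,\{u=0\})$. In the open set $\{u>0\}$ we have $-\Delta u=\lb u$, and interior gradient estimates show that $u$ is Lipschitz.

Suppose $\kappa>0$, and take $x_k$ with $u(x_k)\to0^+$ and $|\nabla u(x_k)|\to\kappa$. Let $y_k$ be a zero of $u$ nearest to $x_k$, and $s_k=|x_k-y_k|$. By Harnack's inequality and the gradient estimates, $s_k\to0$. Up to a subsequence and a rotation, $(x_k-y_k)/s_k\to e_d$, and $u(y_k+s_kx)/s_k$ converges locally uniformly to a function $v\ge0$. This function is harmonic in $B(e_d,1)$ and in $\{v>0\}$, and
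$$v(0)=0,\qquad|\nabla v|\le\kappa,\qquad|\nabla v(e_d)|=\kappa.$$
Thus $v>0$ in $B(e_d,1)$. By the strong maximum principle, $\nabla v$ is constant on the component of $\{v>0\}$ containing $e_d$. This component is therefore the half-space $\{x_d>0\}$, and $v=\kappa x_d$ there.

The function $v-\kappa x_d^+$ is continuous, nonnegative, and harmonic where it is positive, so it is subharmonic. Hence $\Delta v\ge\Delta(\kappa x_d^+)$. Rescaling \eqref{outer} and passing to the limit gives
$$2\kappa\int_{\R^{d-1}}\vphi(x',0)\,dx'\le\int|\nabla\vphi|^2+\Lambda|\{\vphi>0\}\cap\{x_d<0\}|$$
for every Lipschitz $\vphi\ge0$ with compact support. Fix a nonzero $\zeta\ge0$ in $C^\infty_c(\R^{d-1})$. Take $\vphi=(t\zeta(x')+\kappa x_d)^+$ for $x_d\le0$, and $\vphi=t\zeta(x')(1-x_d)^+$ for $x_d>0$. Then
$$2\kappa t\int\zeta\le(\kappa^2+\Lambda)\frac t\kappa\int\zeta+O(t^2),$$
and letting $t\to0^+$ yields $\kappa^2\le\Lambda$.
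\end{proof}

The analogue of the next inequality for the torsion function underlies Weinberger's proof of Serrin's theorem \cite{wein}. In place of his $P$-function we use a gradient comparison with radial models, a method due to Kr\"oger \cite{kro} and Bakry and Qian \cite{bq}.

\begin{theo}[Lower bound for the slope]\label{low}
If $\lb(M)<\infty$, then
$$\slope(M)\ge\frac{2\lb(M)}{d\,|M|}.$$
\end{theo}

\begin{proof}
We may assume that the slope is finite. Let $u,\kappa,\lb$ be as above, and $\Om=\{u>0\}$. Fix a real number $\nu>d$, and let $U$ solve
$$U''+\frac{\nu-1}sU'+\lb U=0,\qquad U(0)=1,\quad U'(0)=0.$$
Let $s_0$ be its first zero, and define $G$ on $[0,1]$ by $G(U(s))=U'(s)^2$, $0\le s\le s_0$. Then $G>0$ on $[0,1)$, $G(1)=0$ and $G'(U)=2U''$; in particular $G'(1)=-2\lb/\nu$. Since $u$ is Lipschitz, there is a least $a\ge\max u$ such that $v=u/a$ satisfies
\begin{equation}\label{comp}
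|\nabla v|^2\le G(v)\qquad\text{in }\Om.
\end{equation}

We claim that \eqref{comp} is strict. Suppose that equality holds at $x_0\in\Om$. If $v(x_0)=1$, expanding \eqref{comp} to second order shows that the eigenvalues of $-D^2v(x_0)$ are at most $\lb/\nu$. This is impossible, since their sum is $\lb$. So $v(x_0)=U(s)$ with $0<s<s_0$. As $|\nabla v|^2-G(v)$ is maximal at $x_0$, the vector $\nabla v(x_0)$ is an eigenvector of $D^2v(x_0)$ with eigenvalue $U''$. The other eigenvalues add up to $(\nu-1)U'/s$. Using the equation for $U$ and its derivative, we find at $x_0$
\begin{align*}
\tfrac12\Delta\big(|\nabla v|^2-G(v)\big)&=|D^2v|^2-\lb U'^2-U'U'''+\lb UU''\\
&\ge(\nu-1)\Big(\frac{\nu-1}{d-1}-1\Big)\frac{U'^2}{s^2}>0,
\end{align*}
a contradiction. The claim follows, and in particular $\max v<1$.

If $a^2G(0)>\kappa^2$, then \eqref{comp} is uniformly strict on $\{0<u\le\delta\}$ for small $\delta$, and also on the compact set $\{u\ge\delta\}$. We could then decrease $a$. Hence $a^2G(0)\le\kappa^2$.

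Now define $f\in C^1([0,1))$ by
$$f(U(s))=\frac{\int_0^s\big(\frac{2\lb}\nu U^2-G(0)\big)t^{\nu-1}\,dt}{\lb\int_0^sUt^{\nu-1}\,dt}.$$
The right-hand side is a weighted mean over $(0,s)$ of the decreasing function $\frac2\nu U-\frac{G(0)}{\lb U}$, so $f'\ge0$. The Pohozaev identity $2\lb\int_0^{s_0}U^2t^{\nu-1}dt=s_0^\nu G(0)$ gives $f(0)=0$. The denominator equals $-s^{\nu-1}U'$, and differentiating we obtain
$$\lb zf(z)-f'(z)G(z)=\frac{2\lb}\nu z^2-G(0)\qquad(0\le z<1).$$
Testing the equation of $v$ with $f(v)$ and using \eqref{comp}, we get $\lb\int vf(v)\le\int_\Om f'(v)G(v)$. That is, $\frac{2\lb}\nu\int v^2\le G(0)|\Om|$. Therefore
$$\frac{2\lb}\nu\le a^2G(0)|\Om|\le\slope(M)\,|M|,$$
and we let $\nu\to d$.
\end{proof}

The following formula, proposed in \cite[Section 4.1]{bbs}, shows that balls give equality in Theorem \ref{low}. Its counterpart for the removal of a small volume, with the minimum of the gradient, is proved in \cite{nsv}.

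\begin{prop}[Slope at a smooth domain]
If $\Om$ is a bounded connected open set with smooth boundary and $u$ is its ground state, then $\slope(\Om)=\max_{\partial\Om}|\nabla u|^2$.
\end{prop}

\begin{proof}
Put $K=\max_{\partial\Om}|\nabla u|$ and $\lb=\lb(\Om)$. By Lemma \ref{lip} we only need to prove $\slope(\Om)\le K^2$. Let $A$ be disjoint from $\Om$, and write a ground state of $\Om\cup A$ as $\alpha u+\vphi$, with $\int u\vphi=0$ and $|\alpha|\le1$. Set $X=\|\nabla\vphi\|_{L^2(A)}$, $Y=\|\vphi\|_{L^2(A)}$ and $q(v,w)=\int(\nabla v\cdot\nabla w-\lb vw)$.

For each $\delta\in(0,1)$, if $|A|$ is small enough, then
\begin{equation}\label{gap}
\lb\|\vphi\|_2^2+Y^2/\delta\le\|\nabla\vphi\|^2_{L^2(\Om)}+\delta X^2.
\end{equation}
Otherwise, take a sequence of counterexamples with $|A|\to0$, normalized so that the left-hand side is $1$. It is bounded in $H^1$, and $Y\to0$ by the Sobolev inequality. A weak limit lies in $H^1_0(\Om)$, is nonzero and orthogonal to $u$, and has Rayleigh quotient at most $\lb$. This is impossible.

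Let $\xi$ be a compactly supported Lipschitz field with $|\xi|\le K$ and $\xi=\nabla u$ on $\partial\Om$, and let $L=\|\operatorname{div}\xi\|_\infty$. Integration by parts gives $q(u,\vphi)=-\int_A\operatorname{div}(\vphi\xi)$. Together with \eqref{gap}, this yields
\begin{align*}
\lb-\lb(\Om\cup A)&=-2\alpha q(u,\vphi)-q(\vphi,\vphi)\\
&\le2|A|^{1/2}(KX+LY)-(1-\delta)X^2-\frac{Y^2}\delta\le|A|\Big(\frac{K^2}{1-\delta}+L^2\delta\Big).
\end{align*}
We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Nearly spherical sets}

For a Lipschitz function $h$ on $\Sp$, let $E_h=\{s\theta:0\le s<1+h(\theta)\}$. Expansions at the ball in the manner of Fuglede \cite{fug} are available for smoother perturbations \cite{bdv,dl}. We need one which also controls the derivative and only requires a small Lipschitz norm.

\begin{lemm}\label{expan}
There is $\delta_0=\delta_0(d)>0$ with the following property. Suppose that $\|h\|_{W^{1,\infty}}\le\delta_0$, that $|E_h|=\om_d$, and that $E_h$ has barycentre $0$. Then $\JJ(t)=J(E_{th})$ is smooth near $[0,1]$ and, with $N=\|h\|_{H^{1/2}(\Sp)}$,
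$$\JJ(1)-1\le CN^2,\qquad\JJ'(1)\ge cN^2.$$
\end{lemm}

\begin{proof}
At first, let $h\ne0$ be any Lipschitz function. The usual extension operator, which in local charts mollifies $h$ at the scale of the distance from $\Sp$, is linear and gives a function $\bar h$ on $B_1$ with
$$\|\bar h\|_{W^{1,\infty}}\le C\|h\|_{W^{1,\infty}},\qquad\|\bar h\|_{H^1}\le CN.$$
Put $\psi=|\bar h|+|\nabla\bar h|$ and $T=c_0/\|h\|_{W^{1,\infty}}$, with $c_0=c_0(d)$ small. For real $|t|<T$, the map $\Phi_t(x)=(1+t\bar h(x))x$ is bi-Lipschitz from $B_1$ onto $E_{th}$. So $\lb(t)=\lb(E_{th})$ is the first eigenvalue on $H^1_0(B_1)$ of the pair of bilinear forms
$$a_t(v,w)=\int A_t\nabla v\cdot\nabla w,\qquad b_t(v,w)=\int P_tvw,$$
where $P_t=\det D\Phi_t$ and $A_t=P_tD\Phi_t^{-1}D\Phi_t^{-\top}$. These coefficients are holomorphic in the complex disc $|t|<T$. There they differ from $I$ and $1$ by $O(|t|\psi)$, and from their linearizations at $t=0$ by $O(|t|^2\psi^2)$.

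Let $v_0$ be the ground state of $B_1$. Since $\lb_B$ is simple, the implicit function theorem, applied with coefficients in $L^\infty$, extends $\lb(t)$ holomorphically to $|t|<T$. The extension stays close to $\lb_B$ and has an eigenfunction $v_0+\phi_t$ with $\int v_0\phi_t=0$. Put $q_t=a_t-\lb(t)b_t$. For $w$ orthogonal to $v_0$, the spectral gap and the boundedness of $v_0$ and $\nabla v_0$ give
$$\operatorname{Re}q_t(w,\bar w)\ge c\|w\|_{H^1}^2,\qquad|q_t(v_0,w)|\le C|t|N\|w\|_{H^1}.$$
Testing the eigenvalue equation with $\bar\phi_t$ gives $\|\phi_t\|_{H^1}\le C|t|N$. Testing it with $v_0$ then gives
$$\lb(t)=a_t(v_0,v_0)/b_t(v_0,v_0)+O(|t|^2N^2).$$
Each of $a_t(v_0,v_0)$, $b_t(v_0,v_0)$ and $V(t)=\int P_t$ is, up to $O(|t|^2N^2)$, an affine function of $t$ with slope $O(N)$. Hence so is $\JJ(t)=\lb(t)(V(t)/\om_d)^{2/d}/\lb_B$. By Faber--Krahn, $\JJ'(0)=0$, so $|\JJ(t)-1|\le C|t|^2N^2$ for $|t|<T$. By Cauchy's estimates, the $k$-th Taylor coefficient of $\JJ$ is at most $CN^2T^{2-k}$ in modulus, for $k\ge2$. Put $Q(h)=\JJ''(0)/2$. Then $|Q(h)|\le CN^2$ and, if $T\ge2$,
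\begin{equation}\label{taylor}
\JJ(1)-1\le CN^2,\qquad\JJ'(1)\ge2Q(h)-C\|h\|_{W^{1,\infty}}N^2.
\end{equation}

The construction is analytic in $h$, so $Q$ is a quadratic form. It is bounded on $H^{1/2}$ and invariant under orthogonal maps. Hence $Q(h)=\sum_kQ_k\|h_k\|_2^2$, where $h_k$ is the component of $h$ in the spherical harmonics of degree $k$, and $Q_0=0$.

We recall the classical computation of $Q_k$ for $k\ge1$. Let $f_k$ be the minimizer of
$$\beta_k=\min_{f(1)=1}\int_0^1\Big(f'^2+\Big(\frac{k(k+d-2)}{s^2}-\lb_B\Big)f^2\Big)s^{d-1}\,ds,$$
so that $\beta_k=f_k'(1)$. Let $h=Y$ be a harmonic of degree $k$ with $\|Y\|_2=1$, and let $\kappa=-v_0'(1)$, so that $\kappa^2=2\lb_B/(d\om_d)$. The shape derivative of the ground state $u_t$ of $E_{tY}$ is $\kappa f_kY$. Thus $|\nabla u_t|=\kappa\big(1-t(d-1+\beta_k)Y\big)+O(t^2)$ at the boundary point $(1+tY(\theta))\theta$. Hadamard's formula
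$$\lb'(t)=-\int_\Sp|\nabla u_t|^2(1+tY)^{d-1}Y$$
gives $\lb''(0)=\kappa^2(d-1+2\beta_k)$. As $V'(0)=0$ and $V''(0)=d-1$, we obtain
$$Q_k=\frac2{d\om_d}(d-1+\beta_k).$$
Now $f_1=v_0'/v_0'(1)$, so $\beta_1=1-d$. The numbers $\beta_k$ increase strictly, and $\beta_k\ge k/2$ for large $k$, by comparison with the same problem without $\lb_B$. So $Q_1=0$ and $Q_k\ge ck$ for $k\ge2$.

Finally, the conditions on volume and barycentre give $\|h_0\|_2+\|h_1\|_2\le C\|h\|_2^2\le C\delta_0N$. Hence $Q(h)\ge cN^2$ if $\delta_0$ is small, and \eqref{taylor} concludes the proof.
\end{proof}

\begin{theo}[\L ojasiewicz inequality]\label{loj}
There is $\eta=\eta(d)\in(0,1)$ such that, if $M$ has property $(R_\rho)$ and $r_M\ge\rho/\eta$, then $J(M)\le2$ and
$$\slope(M)\ge\frac{2\lb(M)}{d\,|M|}\Big(1+c\,\big(J(M)-1\big)^{d/(d+1)}\Big).$$
\end{theo}

\begin{proof}
The barycentre of $M$ lies in $\overline B_\rho$. Taking it as the origin, $M$ has property $(R_{2\rho})$. After scaling to $r_M=1$, Lemma \ref{graph} gives $M=E_h$ with $\|h\|_{W^{1,\infty}}\le C\eta$. So Lemma \ref{expan} applies, and $J(M)\le2$, if $\eta$ is small. By Theorem \ref{low} we may assume $h\ne0$; then $h$ is not constant.

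Put $\alpha=\|h\|_\infty$ and $E^\tau=E_{(1-\tau)h+\tau\alpha}$. For small $\tau>0$ this set contains $M$. It is a dilation of $E_{th}$ with $t=(1-\tau)/(1+\tau\alpha)$. Hence, at $\tau=0$,
$$\frac d{d\tau}J(E^\tau)=-(1+\alpha)\JJ'(1)\le-cN^2,\qquad0<\frac d{d\tau}|E^\tau|\le C\alpha.$$
Since $\lb(E^\tau)=J(E^\tau)\,\ell(|E^\tau|)$, it follows that
$$\slope(M)\ge\frac{2\lb(M)}{d\,|M|}+c\,\frac{N^2}\alpha.$$
The Lipschitz bound gives $|h|\ge\alpha/2$ on a cap of radius $\alpha/2$, so $\alpha^{d+1}\le CN^2$. Thus $N^2/\alpha\ge cN^{2d/(d+1)}\ge c(J(M)-1)^{d/(d+1)}$.
\end{proof}

\section{Variational flows of shapes: convergence to the ball}\label{sflow}

Define
$$r_*(t)=(c_dt)^{1/(2d+2)},\qquad c_d=\frac{4(d+1)\lb_B}{d^2\om_d^2}.$$
This is the radius of the evolving ball of \cite[Example 4.2]{bbs}, with initial radius zero.

\begin{theo}[Generalized minimizing movements of $\lb_1$]\label{main}
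Let $d\ge2$, and let $M_0\subset B_R$ be measurable with $\lb(M_0)<\infty$. Then $\GMM(M_0)$ is non-empty. Every $\om\in\GMM(M_0)$ is increasing and has the following properties, with $C=C(d)$.
\begin{enumerate}
\item[\rm a)] For every $t\ge0$ there is $x(t)\in\R^d$ such that
$$B\big(x(t),r_*(t)-CR\big)\subset\om(t)\subset B\big(x(t),r_*(t)+CR\big).$$
\item[\rm b)] The ratio $J_t=\lb_1(\om(t))/\ell(|\om(t)|)$ satisfies $J_t\le J(M_0)$ for all $t$, and
$$J_t\le1+C|M_0|\,r_*(t)^{-d}\qquad\text{for }t\ge CR^{2d+2}.$$
\item[\rm c)] If $M_0$ is open and connected, then $\om(t)$ is a ball for all $t\ge CR^{2d+2}$. Its radius is $r_*(t+t_0)$, for a constant $t_0$.
\item[\rm d)] If $M_0$ is open and has finitely many components, then for all large $t$ the set $\om(t)$ is, up to a null set, the union of $M_0$ and a ball.
\end{enumerate}
\end{theo}

By a), the rescaled sets $(\om(t)-x(t))/r_*(t)$ converge to $B_1$ in measure, in the Hausdorff sense and in the $\gamma$ sense. The proof rests on estimates for discrete flows which hold for every step $\eps$.

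\subsection{Discrete flows}

Fix a discrete flow from $M_0$. Write $m_n=|M_n|$, $r_n=r_{M_n}$, $\lb^n=\lb(M_n)$, $a_n=m_n-m_{n-1}$, and $S(m)=-\ell'(m)=2\ell(m)/(dm)$. Comparing $M_n$ with slightly larger sets gives $a_n/\eps\ge\slope(M_n)$, and comparing it with $M_{n-1}$ gives $a_n^2\le2\eps(\lb^{n-1}-\lb^n)$. By Theorem \ref{low} and Faber--Krahn,
\begin{equation}\label{basic}
a_n\ge\eps S(m_n)>0,\qquad\sum_na_n^2\le2\eps\lb(M_0).
\end{equation}
By Lemma \ref{lip}, the ground states of $M_n$ are continuous for $n\ge1$. Restricting one of them to a component of its positivity set, we obtain a ground state $u_n$ for which $\Om_n=\{u_n>0\}$ is open and connected. We call the index $n\ge1$ {\it round} if $\Om_n$ is a ball.

\begin{lemm}\label{struct}
For $n\ge1$ the following hold.
\begin{enumerate}
\item[\rm a)] A connected open set contained in $M_n$ which meets $\Om_n$ is contained in $\Om_n$.
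\item[\rm b)] $|\Om_1\cap M_0|>0$, $\Om_n\subset\Om_{n+1}$, and $M_n=M_0\cup\Om_n$.
\item[\rm c)] If $M_{n-1}$ is contained in a ball of measure $m_n$, then $M_n$ is a ball and $n$ is round.
\end{enumerate}
\end{lemm}

\begin{proof}
Part a) is the strong maximum principle. Part c) follows from the equality case of Faber--Krahn, using the ball as a competitor.

For b), the set $M_{n-1}\cup\Om_n$ has eigenvalue $\lb^n$, so it equals $M_n$ by minimality. If $|\Om_1\cap M_0|=0$, translating $\Om_1$ so that it overlaps $M_0$ lowers the cost. If $\Om_{n+1}\cap\Om_n=\emptyset$, then $|\Om_{n+1}\sm M_{n-1}|=a_{n+1}$. Using $M_{n-1}\cup\Om_{n+1}$ as a competitor for $M_n$, we would get
$$\lb^n+\frac{a_n^2}{2\eps}\le\lb^{n+1}+\frac{a_{n+1}^2}{2\eps}\le\lb^n,$$
contrary to $a_n>0$. Hence $\Om_n\subset\Om_{n+1}$, by a).
\end{proof}

\begin{lemm}[Persistence of reflections]\label{refl}
Every $M_n$ is bounded. Let $\HH$ be an open connected family of half-spaces, all favoured by $M_{n-1}$.
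\begin{enumerate}
\item[\rm a)] For each $H\in\HH$, the function $u_n$ favours either $H$ or the opposite half-space.
\item[\rm b)] If $n$ is not round, the alternative is the same for all $H\in\HH$. If in addition some $H\in\HH$ contains the barycentre of $u_n$, then $M_n$ favours every $H\in\HH$.
\end{enumerate}
In particular, property $(R_\rho)$ passes from $M_{n-1}$ to $M_n$ whenever $n$ is not round.
\end{lemm}

\begin{proof}
a). Write $u=u_n$. By \eqref{hl} and minimality, $u^H$ is a ground state of $M_{n-1}\cup\{u^H>0\}$. So $u$ and $u^H$ are both continuous, and analytic where positive. The set of points of $\Om_n$ near which $u^H=u$ is therefore open and closed in $\Om_n$. If $u$ does not favour the opposite half-space, this set contains a point of $H$ where $u>u\circ\sigma_H$. It is then all of $\Om_n$, and $\|u^H\|_2=\|u\|_2$ gives $u^H=u$.

Boundedness follows by induction. Choose $\rho$ with $M_{n-1}\subset B_\rho$ and $\int_{B_\rho}u^2>1/2$. For $H\supset\overline B_\rho$ the second alternative in a) is excluded, so $M_n$ has property $(R_\rho)$, and Lemma \ref{graph} applies.

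b). Let $b=\int xu/\int u$ be the barycentre. If $u$ favours $H$, then $b\in\overline H$, and $b\in\partial H$ only if $u=u\circ\sigma_H$. Suppose that $b\in\partial H$ for some $H\in\HH$. By a) and the openness of $\HH$, the function $u$ is symmetric in an open set of hyperplanes through $b$. The group generated by these reflections has open orbits on each sphere centred at $b$, so $u$ is radial about $b$. Moreover, $u$ favours all slightly larger half-spaces parallel to $H$, since they contain $b$. Hence $u$ is radially nonincreasing and $n$ is round.

So, if $n$ is not round, $b\notin\partial H$ for all $H\in\HH$. By connectedness, $b$ belongs to all of these half-spaces or to none, which proves b). For the last assertion, take $\HH=\{H\supset\overline B_\rho\}$.
\end{proof}

By Lemmas \ref{exist} and \ref{refl}, discrete flows can always be continued, and $m_n\to\infty$ by \eqref{basic}.

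\begin{prop}[Distance from a ball]\label{near}
For every $n$ there is $x_n\in\R^d$ such that
$$B(x_n,r_n-CR)\subset M_n\subset B(x_n,r_n+CR).$$
\end{prop}

\begin{proof}
If no index $i\le n$ is round, $M_n$ has property $(R_R)$ and Lemma \ref{graph} applies. Otherwise let $i\le n$ be the last round index, and $\Om_i=B(x,r)$. This ball meets $B_R$, so
$$B(x,r)\subset M_i\subset B(x,r+2R)\cap B_{R+2r}.$$
Let $A=A(d)$ be a large constant. If $r\le AR$, then $M_n$ has property $(R_{(2A+1)R})$ and we conclude as before. The case $i=n$ is clear. So assume $r>AR$ and $i<n$. By Lemma \ref{struct}~c), $M_i$ is not a ball, and therefore $|x|\ge r-R$.

Let $\HH$ be the family of half-spaces $\{y\cdot e<s\}$ with $s>x\cdot e+50R$ and $|s|>r/20$. The set $M_i$ favours every $H\in\HH$. Indeed $B(x,r)$ does, and for $y\in M_0\sm H$ we have
\begin{align*}
|\sigma_Hy-x|^2&=|y-x|^2-4\dist(x,\partial H)\dist(y,\partial H)\\
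&\le(r+2R)^2-200R(r/20-R)<r^2.
\end{align*}

We next show that, if $k\ge i$ and $M_k$ favours every $H\in\HH$, then
\begin{equation}\label{two}
B(x,r_k-200R)\subset M_k\subset B(x,r_k+200R).
\end{equation}
Let $q\in M_k$ and $|p-x|<|q-x|-200R$. By \eqref{sand} it suffices to prove that $p\in M_k$, and we may assume $|p-x|\ge r$. Let $z$ vary on the sphere with centre $x$ and radius $\frac12(|p-x|+|q-x|)$. Then $|z|$ covers an interval of length at least $r$, so we can choose $z$ such that $|z|$ differs from both $|p|$ and $|q|$ by more than $r/10$. By \eqref{bis}, $H_{zq}$ and $H_{pz}$ belong to $\HH$. Hence $z\in M_k$, and then $p\in M_k$.

It remains to pass the reflections from $M_k$ to $M_{k+1}$, for $i\le k<n$. The family $\HH$ has two connected components, according to the sign of $s$. The one with $s>0$ contains arbitrarily large half-spaces, so Lemma \ref{refl}~b) applies to it. The other contains $H_0=H_{x0}$, and it is enough to exclude that $u_{k+1}$ favours the half-space opposite to $H_0$.

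Suppose it does. Put $r'=r_k-200R\ge r/2$ and $B'=B(x,r')$. By \eqref{two} and Lemma \ref{struct}, $B'\subset\Om_k\subset\Om_{k+1}$. So $\Om_{k+1}$ contains $B'\cap H_0$ and its reflection. Since $\dist(x,\partial H_0)\ge r/4$, for $A$ large we get
$$m_{k+1}\ge2|B'\cap H_0|\ge|B'|+c\,r\,r'^{\,d-1}>|B(x,r_k+200R)|.$$
By \eqref{two} and Lemma \ref{struct}~c), the index $k+1$ is round, a contradiction.
\end{proof}

\subsection{The Faber--Krahn ratio}

We interpolate between consecutive steps, in the spirit of De Giorgi's variational interpolation \cite{ags}, using the measure as parameter. For $m\in[m_n,m_{n+1}]$ put
$$g(m)=g_{M_n}(m),\qquad j(m)=g(m)/\ell(m).$$
The function $g$ is well defined and nonincreasing on $[m_0,\infty)$, and $g(m_n)=\lb^n$. Let $E_m$ be any set attaining $g_{M_n}(m)$. Its slope is positive by Theorem \ref{low}, so $|E_m|=m$ and $j(m)=J(E_m)$.

For $m\in(m_n,m_{n+1})$, slightly larger sets $E\supset E_m$ satisfy $\lb(E)\ge g(|E|)$. Hence $g'(m)\le-\slope(E_m)$ wherever $g$ is differentiable, that is,
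\begin{equation}\label{ode}
j'(m)\le-\frac1{\ell(m)}\Big(\slope(E_m)-\frac{2\lb(E_m)}{dm}\Big)\qquad\text{for a.e. }m.
\end{equation}
Since $g$ is nonincreasing, the singular part of the distributional derivative of $j$ is nonpositive.

\begin{prop}[Monotonicity and rounding]\label{round}
There are constants $C_1,C_2>1$, depending only on $d$, such that:
\begin{enumerate}
\item[\rm a)] $j$ is nonincreasing, and in particular so is $J(M_n)$;
\item[\rm b)] if $M_k\subset B_\rho$ and $r_n\ge C_1\rho$, then some index in $(k,n]$ is round;
\item[\rm c)] if $r_n\ge C_2R$, then $J(M_n)\le1+C|M_0|/m_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part a) follows from \eqref{ode} and Theorem \ref{low}.

b). Suppose that no index in $(k,n]$ is round. Then $M_k,\dots,M_n$ have property $(R_\rho)$. By Lemma \ref{exist}, we may choose $E_m$ with the same property for all $m\in[m_k,m_n]$. Let $\bar m=\om_d(\rho/\eta)^d>m_k$. On $[\bar m,m_n]$, Theorem \ref{loj} and \eqref{ode} give
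$$1\le j\le2,\qquad j'\le-\frac cm(j-1)^{d/(d+1)}\quad\text{a.e.}$$
As long as $j>1$, the nonincreasing function $(j-1)^{1/(d+1)}$ is therefore at most $1-c\log(m/\bar m)$. For $C_1$ large this forces $j(m_n)=1$. Then $M_n$ is a ball, a contradiction.

c). Take $C_2=2C_1$. By b) there is a last round index $i\le n$; let $r$ be the radius of $\Om_i$. If $i=n$, then $|\Om_i|\ge m_n-|M_0|\ge m_n/2$. If $i<n$, then $M_i\subset B_{R+2r}$ and b) give $r_n<C_1(R+2r)$, so $r\ge r_n/(4C_1)$. In both cases $|\Om_i|\ge cm_n$. By a),
$$J(M_n)\le J(M_i)=\big(m_i/|\Om_i|\big)^{2/d}\le1+C|M_0|/m_n.\qedhere$$
\end{proof}

We also need an upper bound for the speed. The function $g-\ell=(j-1)\ell$ is nonnegative and nonincreasing; let $D_n$ be its value at $m_n$. Then
\begin{equation}\label{upper}
a_{n+1}\le\eps S(m_n)+\sqrt{2\eps(D_n-D_{n+1})}.
\end{equation}
Indeed, put $a=a_{n+1}$ and $s=\eps S(m_n)$, and suppose $a>s$. Comparing $M_{n+1}$ with $E_{m_n+s}$ gives
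$$\ell(m_n+a)+D_{n+1}+\frac{a^2}{2\eps}\le\ell(m_n+s)+D_n+\frac{s^2}{2\eps}.$$
As $S$ is decreasing, $\ell(m_n+s)-\ell(m_n+a)\le s(a-s)/\eps$. Hence $(a-s)^2\le2\eps(D_n-D_{n+1})$.

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Existence.} By \eqref{basic}, the measures $m_\eps(t)=|M_\eps(t)|$ are bounded on bounded time intervals, uniformly in $\eps$. Proposition \ref{near} and $M_0\subset M_\eps(t)$ then confine the sets to a fixed ball. The functions $w_{M_\eps(t)}$ are bounded in $H^1$ and increasing in $t$, so Helly's argument applies. Namely, extract a subsequence converging in $L^1$ at rational times. The integrals of the limits increase with $t$, so their one-sided limits agree outside a countable set of times, and at all other times monotonicity gives convergence in $L^1$. A second diagonal extraction handles the countable set. Thus $\GMM(M_0)\ne\emptyset$. Every element of $\GMM(M_0)$ is increasing, because the functions $w_{M_\eps(t)}$ are.

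\smallskip{\it The radius.} Let $\om\in\GMM(M_0)$, and let $\eps\to0$ along a sequence which generates it. By \eqref{basic}, a subsequence of $m_\eps$ converges locally uniformly to some $m\in H^1_{\rm loc}([0,\infty))$, with $m'\ge S(m)$. Define $r(t)$ by $m(t)=\om_dr(t)^d$. A direct computation gives
$$\frac d{dt}\,\frac{r^{2d+2}}{c_d}=\frac{m'}{S(m)}\ge1,$$
so $r(t)\ge r_*(t)$. If $r(s)>C_2R$ and $t>s$, summing \eqref{upper} and using Proposition \ref{round}~c) gives
\begin{equation}\label{excess}
\int_s^t\big(m'-S(m)\big)\le\Big(2(t-s)\limsup_{\eps\to0}D_{[s/\eps]}\Big)^{1/2}\le C\big(t\,R^d\,r(s)^{-d-2}\big)^{1/2}.
\end{equation}
Suppose in addition that $r(t)\le2r(s)$. We have $1/S(m)\le Cr(t)^{d+2}$ on $[s,t]$, and $t\le Cr(t)^{2d+2}$. Since $d\ge2$, it follows that
$$r(t)^{2d+2}-r(s)^{2d+2}-c_d(t-s)\le Cr(t)^{2d+2}\big(R/r(t)\big)^{d/2}\le CR\,r(t)^{2d+1}.$$
Sum over the intervals on which $r$ doubles, starting when $r=2C_2R$. This gives $r(t)^{2d+2}-r_*(t)^{2d+2}\le CR\,r(t)^{2d+1}$ whenever $r(t)\ge2C_2R$. Consequently
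\begin{equation}\label{radius}
r_*(t)\le r(t)\le r_*(t)+CR\qquad\text{for all }t\ge0.
\end{equation}

\smallskip{\it Parts a) and b).} The inclusions of Proposition \ref{near} give inequalities between $w_{M_\eps(t)}$ and the corresponding functions for two balls. These pass to the limit along a subsequence for which the centres converge. With \eqref{radius}, this proves a). Part b) follows from Proposition \ref{round} and the lower semicontinuity of $\lb_1$ and of the measure.

\smallskip{\it Part c).} If $M_0$ is open and connected, Lemma \ref{struct} gives $M_0\subset\Om_1$, so $M_n=\Om_n$ for $n\ge1$. By Proposition \ref{round}~b) with $k=0$ and Lemma \ref{struct}~c), $M_n$ is a ball as soon as $r_n\ge C_1R$. Hence $\om(t)$ is a ball of radius $r(t)$ whenever $r_*(t)>C_1R$. For these times $D_{[t/\eps]}=0$ when $\eps$ is small. So $m'=S(m)$ by \eqref{excess}, once $r_*(t)>C_2R$, and $r^{2d+2}-c_dt$ is constant from then on.

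\smallskip{\it Part d).} Let $M_0$ have $K$ components. Suppose that $i$ is round and $i+1$ is not. Then $\Om_{i+1}$ contains a component of $M_0$ which is not contained in $\Om_i$. Otherwise, by Lemma \ref{struct}~a), we would have $a_{i+1}=|\Om_{i+1}|-|\Om_i|$. Comparison with the ball of measure $|\Om_{i+1}|$ concentric with $\Om_i$ would then show that $\Om_{i+1}$ is a ball.

So there are at most $K$ such indices $i$. By Proposition \ref{round}~b), every non-round $n$ satisfies
$$r_i\le r_n<C_1(R+2r_i)$$
for one of them or for $i=0$. Along a subsequence, the number of these radii $r_i$ is constant and each converges in $[0,\infty]$. Let $t$ be so large that $r(t)>C_1(R+2s)$ for every finite limit $s$. Then, for small $\eps$, $M_\eps(t)$ is the union of $M_0$ and a ball. Along a further subsequence the balls converge to a ball $B$. The limit of $w_{M_\eps(t)}$ is positive on $M_0\cup B$ and vanishes a.e.\ outside it.
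\end{proof}

\begin{rema}{\bf Flows in a box.}
Let $D$ be a bounded open set containing $B(0,2r_*(T)+CR)$, with $C=C(d)$ large enough. By Proposition \ref{near} and \eqref{radius}, for small $\eps$ all discrete flows in $\R^d$ stay in a compact subset of $D$ up to time $T$. By induction on $n$, they are then exactly the discrete flows in the box $D$. So parts a)--c) of Theorem \ref{main} also describe the movements of \cite[Theorem 4.1]{bbs} on $[0,T]$.
\end{rema}

\begin{exam}{\bf A component which is never absorbed.}
Let $B^\varrho=B(-\varrho e_1,\varrho)$, $Z=B(4e_1,1)$ and $M_0=B^3\cup Z$. We show that there is a movement
$$\om(t)=B^{\varrho(t)}\cup Z,\qquad\varrho(t)\to\infty.$$
Fix $T$. Up to time $T$, all discrete flows lie in a fixed ball $B_L$, and the increments $a_n$ tend to zero uniformly with $\eps$. Suppose that $M_{n-1}=B^\varrho\cup Z$ with $\varrho\ge3$, and let $M_n$ be any minimizer. By Faber--Krahn, $|\Om_n|\ge|B^\varrho|>|Z|+a_n$. So $\Om_n$ meets $B^\varrho$, and hence contains it.

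Consider the half-spaces $H=\{y\cdot e<s\}$ with $3/4<s<1$ and $|e-e_1|<\delta$, for a small $\delta=\delta(L)$. They contain $B^\varrho$ and satisfy $\sigma_HZ\subset B^3$, so $M_{n-1}$ favours them. If $u_n$ favoured the half-space opposite to one of them, we would have $a_n\ge|B^3|-|Z|$, which is false. By Lemma \ref{refl}~a), $u_n$ favours them all.

If $\Om_n$ contained a point $q$ with $q_1=5/4$, it would contain all the points $\sigma_Hq$. These fill a subset of $\{0<y_1<3\}$ whose measure is bounded below in terms of $L$, which is impossible for small $\eps$. Hence $\Om_n\cap Z=\emptyset$. By Faber--Krahn, $B^{\varrho'}\cup Z$ with $|B^{\varrho'}|=|\Om_n|$ is then also a minimizer. We choose it at each step and let $\eps\to0$ and $T\to\infty$ diagonally.

This movement is never a ball, so connectedness is needed in c). The error in a) does not tend to zero, and $J_t-1$ is of order $r_*(t)^{-d}$, so both rates are optimal. The centre is at distance $\varrho(t)$ from the origin, so the translation $x(t)$ cannot be omitted.
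\end{exam}

Some questions are left open.
\begin{itemize}
\item What is the best constant in Theorem \ref{main}~c)? Our proof gives no explicit value.
\item Does convergence to the ball hold for unbounded initial sets of finite measure? The reflection argument does not apply to them.
\item What can be said for $\lb_k$ with $k\ge2$, or for the flow with prescribed measure proposed in \cite{bbs}?
\end{itemize}

\end{document}
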